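\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\tp}{{}^{t}}
\newcommand{\nr}{\mathrm{N}}
\newcommand{\smat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
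\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Integrality of Hecke eigenvalues]
{Integrality of Hecke eigenvalues without integral structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sakugawa and Sugiyama that the Hecke
eigenvalues of Hilbert modular forms and of vector-valued Siegel modular forms
are algebraic integers, in all weights and levels. Every modular form is a
quotient of Fourier series with bounded coefficients, so it has a Gauss norm,
and the normalized Hecke operators are contractions. The proof uses no rational
or integral structure, no moduli of abelian varieties, and no explicit coset
representatives.
\end{abstract}

\maketitle

\section{Introduction}

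The usual way to show that Hecke eigenvalues are algebraic integers is to
construct a Hecke-stable lattice in the space of modular forms. Sakugawa and
Sugiyama \cite{SS} did this for Hilbert and Siegel modular forms of arbitrary
weight and level, and used the result to estimate the growth of Hecke fields.
Their lattices come from the theory of degenerating abelian varieties.

In this paper, we prove both of their integrality theorems, with the same
normalizations, without constructing a lattice. Fix a non-archimedean absolute
value on $\CC$. The supremum of the Fourier coefficients is a multiplicative
norm on the series for which it is finite, so it extends to quotients of such
series. Hence there is no need to know that a modular form has bounded
denominators. It is enough that it be a \emph{quotient} of bounded series, and
this is a statement of complex function theory.

We prove that statement for Hilbert and Siegel modular forms at once
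(Theorem \ref{quotient}). The two classical results used for it are the
transformation formula of Riemann's theta function and the Baily--Borel theorem
over $\CC$. Neither says anything about the rationality or the integrality of
modular forms.

\subsection{The Hilbert modular case}

Let $F$ be a totally real number field, $\gn$ a non-zero ideal of its integer
ring $\Ocal_F$, and $\chi$ a character of $(\Ocal_F/\gn)^\times$. For positive
integers $\bfk=(k_v)_{v|\infty}$, consider Shimura's space $M_\bfk(\gn,\chi)$ of
Hilbert modular forms and his Hecke operators $T'(\gp)$ \cite[\S2]{Shimura}.
The operators at the primes $\gp\nmid\gn$ generate a ring
$\bfT_{F,\ZZ}^{\bfk,\gn,\chi}$.

\begin{thm}[{\cite[Theorem 1.1]{SS}}]\label{Hilbert}
For every $T\in\bfT_{F,\ZZ}^{\bfk,\gn,\chi}$, the eigenvalues of $T$ on
$M_\bfk(\gn,\chi)$ are algebraic integers.
\end{thm}

There is no parity condition on $\bfk$, and weight one and non-cuspidal forms
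are included. The case of parallel weight is due to Shimura
\cite[Proposition 2.2]{Shimura}. The proof in \cite{SS} combines Shimura's
rational structure with a comparison between classical forms and Katz modular
forms, whose denominators are bounded by means of Tate objects \cite{Katz}.
We take from \cite{Shimura} only the definitions and the formula for $T'(\gp)$
on Fourier coefficients.

\subsection{The Siegel modular case}

Let $n\ge2$ and $N\ge1$, and let $\rho$ be the irreducible algebraic
representation of $\GL_n(\CC)$ of highest weight $k_1\ge\cdots\ge k_n$. Denote by
$M_\rho(\Gamma(N))$ the space of Siegel modular forms of type $\rho$ and level
$N$, and by $M_\rho(\Gamma(N),\chi)$ the subspace on which the diagonal subgroup
of $\Sp_{2n}(\ZZ/N\ZZ)$ acts by a character $\chi$. These spaces vanish for
$k_n<0$ \cite{Freitag}, so we suppose $k_n\ge0$, as in \cite{SS}. Put
\[
t=n-k_n,\qquad x_+=\max(x,0).
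\]
Let $\bfT_{n,\ZZ}^{\rho,N,\chi}$ be the ring of endomorphisms of
$M_\rho(\Gamma(N),\chi)$ generated by
\begin{equation}\label{generators}
p^{t_+(t_++1)/2}\,T(p),\qquad p^{n(t+1)_+}\,T_{j,n-j}(p^2)
\end{equation}
for the primes $p\nmid N$ and $1\le j\le n$. The operators are defined in
\S\ref{sec Siegel}.

\begin{thm}[{\cite[Theorem 1.2]{SS}}]\label{Siegel}
For every $T\in\bfT_{n,\ZZ}^{\rho,N,\chi}$, the eigenvalues of $T$ on
$M_\rho(\Gamma(N),\chi)$ are algebraic integers.
\end{thm}

Scalar-valued forms of level one were treated by Kurokawa \cite{Kurokawa} in
degree two and by Mizumoto \cite{Mizumoto} in every degree. The proof in
\cite{SS} starts from Taylor's lattice \cite{Taylor}, which rests on the
arithmetic compactifications of Faltings and Chai \cite{FC}. It then follows
Mizumoto in listing coset representatives for each operator and estimating the
resulting exponential sums. We replace these calculations by a single orbit
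count, valid for all the operators, levels and characters
(Proposition \ref{double coset}).

We also mention the work of Fakhruddin and Pilloni \cite{FP} on Hecke operators
acting on integral coherent cohomology. It covers paritious Hilbert weights at
unramified primes, and the minuscule operator in the symplectic case, by means
of integral models and Grothendieck duality.

\subsection{Organization of the paper}

In \S\ref{sec norm} we give a criterion for integrality and introduce the Gauss
norm. In \S\ref{sec theta} we show that this norm is defined on all modular
forms. Theorems \ref{Hilbert} and \ref{Siegel} are deduced in
\S\ref{sec Hilbert} and \S\ref{sec Siegel}.

\subsection{Notation}

Let $F$ be totally real of degree $d$ with different $\Dcal$, and let $n\ge1$.
The Hilbert case is $n=1$ and the Siegel case is $F=\QQ$. The letter $v$ runs
over the real embeddings $x\mapsto x_v$ of $F$. Let $\gH$ be the product over
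$v$ of the Siegel upper half-spaces of degree $n$.

We embed the space $F^n$ of row vectors in $\prod_v\RR^n=\RR^{nd}$. Points
$Z=(Z_v)_v$ of $\gH$ and elements of $\mathrm M_n(F)$ are viewed as block
diagonal matrices of size $nd$. Thus $a\tp b=\tr_{F/\QQ}(\sum_ia_ib_i)$ for
$a,b\in F^n$. We write $Z[a]=aZ\tp a$ and $\bfe(x)=\exp(2\pi\sqrt{-1}x)$. For $H$
in the space $\Sym_n(F)$ of symmetric matrices, put $q^H=\bfe(\tr(HZ))$.

The similitude character of $\GSp_{2n}$ is $\nu$. For $\gamma=\smat ABCD$ with
$\nu(\gamma)$ totally positive, put $J(\gamma,Z)=CZ+D$ and
$\gamma Z=(AZ+B)(CZ+D)^{-1}$. The lattice
$L=\Ocal_F^n\oplus(\Dcal^{-1})^n\subset F^{2n}$ is self-dual for the pairing
$\langle(l_1,l_2),(a,b)\rangle=l_1\tp b-l_2\tp a$. Set
\[
\Gamma(N)=\{\gamma\in\Sp_{2n}(F)\mid L(\gamma-1)\subset NL\}.
\]
Every congruence subgroup contains some $\Gamma(N)$. For $F=\QQ$ this is the
principal congruence subgroup of level $N$.

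The symbol $|\cdot|$ denotes a \emph{non-archimedean} absolute value on $\CC$,
and $|\cdot|_\infty$ the usual one. Norms on complex vector spaces are
ultrametric and are taken with respect to $|\cdot|$.

\section{Integrality via the Gauss norm}

\subsection{General setting}\label{sec norm}

We call an endomorphism $T$ of a normed space a \emph{contraction} if
$\|Tf\|\le\|f\|$ for all $f$.

\begin{lem}\label{criterion}
Let $\Sigma$ be a set of endomorphisms of a complex vector space $V$. Suppose
that, for each $|\cdot|$, there is a norm on $V$ for which all elements of
$\Sigma$ are contractions. Then the eigenvalues of all elements of the ring
generated by $\Sigma$ are algebraic integers.
\end{lem}

\begin{proof}
Contractions form a ring, so such an eigenvalue $\lambda$ satisfies
$|\lambda|\le1$ for each $|\cdot|$. If $\lambda$ is not an algebraic integer,
then $\QQ(\lambda)$ has a non-archimedean absolute value with $|\lambda|>1$: use
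a prime in the denominator if $\lambda$ is algebraic, and $2^{\deg}$ if it is
transcendental. A non-archimedean absolute value extends to every larger field,
in particular to $\CC$. This is a contradiction.
\end{proof}

From now on we fix $|\cdot|$. Let $\Bcal$ be the set of holomorphic functions on
$\gH$ with a Fourier expansion
\[
\phi=\sum_Ha(H)q^H,\qquad \|\phi\|:=\sup_H|a(H)|<\infty,
\]
where $H$ runs over the positive semi-definite elements of some $\ZZ$-lattice in
$\Sym_n(F)$. Only finitely many such $H$ have trace below a given bound. Hence
each coefficient of a product is a finite sum, and $\Bcal$ is a $\CC$-algebra.
Let $\Kcal$ be its field of fractions, a field of meromorphic functions on
$\gH$. The first part of the next lemma is Gauss's lemma.

\begin{lem}\label{Gauss}
\begin{enumerate}
\item The norm $\|\cdot\|$ is multiplicative on $\Bcal$. It therefore extends to
a non-archimedean absolute value on $\Kcal$, the \emph{Gauss norm}.
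\item Let $\beta=\smat AB0D\in\GSp_{2n}(F)$ with $\nu(\beta)$ totally positive.
If $\phi\in\Kcal$, then $\phi(\beta Z)\in\Kcal$ and
$\|\phi(\beta Z)\|=\|\phi\|$.
\item Let $\Lambda'\subset\Lambda$ be lattices in $\Sym_n(F)$. If $\phi\in\Kcal$
is invariant under translation by $\Lambda'$, then
\[
\bigg\|\frac1{[\Lambda:\Lambda']}\sum_{S\in\Lambda/\Lambda'}\phi(Z+S)\bigg\|
\le\|\phi\|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $0<r<1$ put $\|\phi\|_r=\max_H|a(H)|r^{\tr H}$. Let
$\phi_1,\phi_2\in\Bcal$ be non-zero. Among the finitely many $H$ at which
$\|\phi_i\|_r$ is attained, let $H_i$ be the largest in a fixed lexicographic
order on $\Sym_n(F)$. In the coefficient of $q^{H_1+H_2}$ in $\phi_1\phi_2$, the
term coming from $(H_1,H_2)$ has strictly larger absolute value than every
other. Hence $\|\phi_1\phi_2\|_r=\|\phi_1\|_r\|\phi_2\|_r$. Now let $r\to1$.

(2) The substitution sends $q^H$ to a root of unity times
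$q^{\tp AHA/\nu(\beta)}$.

(3) Write $\phi=g/h$ with $g,h\in\Bcal$. The function $h$ has finitely many
distinct translates by $\Lambda$. Multiplying $g$ and $h$ by those other than
$h$ itself, we may suppose that $h$ is $\Lambda$-invariant. Then $g=\phi h$ is
$\Lambda'$-invariant, and the average of $\phi$ is $g_0/h$, where $g_0$ is the
average of $g$. The series $g_0$ consists of the terms of $g$ with
$\tr(H\Lambda)\subset\ZZ$, so $\|g_0\|\le\|g\|$.
\end{proof}

\subsection{Modular forms as quotients of bounded series}\label{sec theta}

Let $(\rho,W_\rho)$ be an algebraic representation of $\prod_v\GL_n(\CC)$. A
\emph{modular form} of type $\rho$ is a holomorphic map $f\colon\gH\to W_\rho$
such that $f(\gamma Z)=\rho(J(\gamma,Z))f(Z)$ for all $\gamma$ in some
$\Gamma(N)$. If $nd=1$, we also require holomorphy at the cusps.

\begin{thm}\label{quotient}
The coordinates of every modular form belong to $\Kcal$.
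\end{thm}

For $x=(a,b)\in F^{2n}$ and a column vector $z\in\CC^{nd}$, put
\[
\vartheta_x(Z,z)=\sum_{\xi\in a+\Ocal_F^n}
\bfe\big(\tfrac12Z[\xi]+\xi z+(\xi-\tfrac12a)\tp b\big).
\]
In a $\ZZ$-basis of $\Ocal_F^n$ and its dual basis, $\vartheta_0$ is Riemann's
theta function of genus $nd$, and $\Gamma(N)$ lies in the principal congruence
subgroup of level $N$ of $\Sp_{2nd}(\ZZ)$. In this subsection we take $4\mid N$.
The two classical results that we use are the following.

\begin{itemize}
\item[(A)] (\cite[Chapter II, \S5]{Tata}) For $\gamma=\smat ABCD\in\Gamma(N)$
and $J=J(\gamma,Z)$,
\[
\vartheta_x(\gamma Z,\tp J^{-1}z)
=\kappa(\gamma)\det(J)^{1/2}\,\bfe(\tfrac12\tp zJ^{-1}Cz)\,
\vartheta_{x\gamma}(Z,z),
\]
where $\kappa(\gamma)$ is an eighth root of unity independent of
$x$.\footnote{The case $x=0$ is the functional equation of Riemann's theta
function. The general case follows by substituting
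$\vartheta_x(Z,z)=\bfe(\frac12a\tp y+az)\vartheta_0(Z,z+\tp y)$, where $y=aZ+b$,
and using $A-(\gamma Z)C=\tp J^{-1}$.}

\item[(B)] (\cite[\S10]{BB}) The quotient $X_N=\Gamma(N)\backslash\gH$ is a
smooth irreducible quasi-projective variety over $\CC$, on which modular forms
of type $\prod_v\det^k$ have Zariski closed zero sets. Every meromorphic
function on $X_N$ is rational, provided that it is meromorphic at the cusps when
$nd=1$.
\end{itemize}

The proviso in (B) will always be satisfied, because for $nd=1$ the series
$\vartheta_x(Z,0)$ and $\partial_z\vartheta_x(Z,0)$ are the usual unary theta
series of weights $1/2$ and $3/2$, which are holomorphic at all cusps.

The series $\vartheta_0(Z,0)$ has constant term $1$. Define a function and a
column vector by
\[
u_x(Z)=\frac{\vartheta_x(Z,0)}{\vartheta_0(Z,0)},\qquad
p_x(Z)=\frac{\nabla_z\vartheta_x(Z,0)}{\vartheta_0(Z,0)}.
\]
Roots of unity and the coordinates of the vectors $\xi\in a+\Ocal_F^n$ are
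bounded for $|\cdot|$. Hence $u_x$ and the entries of $p_x$ lie in $\Kcal$.
Formula (A) and its gradient at $z=0$ give
\begin{equation}\label{equivariance}
u_x(\gamma Z)=u_{x\gamma}(Z),\qquad
p_x(\gamma Z)=J(\gamma,Z)\,p_{x\gamma}(Z)\qquad(\gamma\in\Gamma(N)).
\end{equation}
For $l=(l_1,l_2)\in L$, the definition gives
$\vartheta_{x+l}=\bfe(\frac12\langle x,l\rangle-\frac12l_1\tp l_2)\vartheta_x$.
So $|u_x|_\infty$ depends only on $x$ modulo $L$. Moreover, for a positive
integer $m$ and $x\in m^{-1}L$, both $u_x$ and $p_x$ depend only on the class of
$x$ in the finite set $I_m=m^{-1}L/2mL$.

Let $\gH'\subset\gH$ be the set where $\vartheta_0(Z,0)\ne0$. Its image $X_N'$
in $X_N$ is Zariski open, by (B) applied to $\vartheta_0(Z,0)^8$. Let
$R_N\subset\Kcal$ be the ring of $\Gamma(N)$-invariant elements of
$\CC[u_x\mid x\in F^{2n}]$.

\begin{lem}\label{separation}
The functions in $R_N$ separate the points of $X_N'$.
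\end{lem}

\begin{proof}
Let $Z=U+\sqrt{-1}Y\in\gH'$. Write $|\vartheta_x(Z,0)|_\infty^2$ as a sum over
pairs $(\xi,\xi')$, and put $l_1=\xi-\xi'$ and $\eta=(\xi+\xi')/2$. We get
\[
\sum_{l_1\in\Ocal_F^n}\bfe(l_1\tp b)\,e^{-\pi Y[l_1]/2}
\sum_{\eta\in a+l_1/2+\Ocal_F^n}e^{-2\pi Y[\eta]}\,\bfe(l_1U\tp\eta).
\]
Poisson summation in $\eta$ yields the classical expansion
\begin{equation}\label{Poisson}
|u_x(Z)|_\infty^2=c(Z)\sum_{l\in L}(-1)^{l_1\tp l_2}\,e^{-\pi Q_Z(l)/2}\,
\bfe(\langle l,x\rangle),
\end{equation}
where $c(Z)>0$ and $Q_Z(l)=Y[l_1]+Y^{-1}[l_1U+l_2]$. The group $F^{2n}/L$ is the
character group of $\widehat L=L\otimes\widehat\ZZ$. Thus \eqref{Poisson}, as a
function of $x$, is the Fourier transform of a finite signed measure $\mu_Z$ on
$\widehat L$ whose set of atoms is exactly $L$. The masses of the atoms
determine $Q_Z$, and hence $Z$.

Suppose that $R_N$ does not separate $Z,Z'\in\gH'$. By \eqref{equivariance}, the
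group $\Gamma(N)$ acts on the vector $(u_x)_{x\in I_m}$ by permuting its
coordinates. The invariant polynomials of a finite group separate its orbits, so
there is $\gamma_m\in\Gamma(N)$ such that
\[
u_x(Z')=u_{x\gamma_m}(Z)\qquad(x\in m^{-1}L).
\]
Let $\gamma$ be a limit point of the sequence $(\gamma_{m!})_m$ in the compact
group $\GL(\widehat L)$. It is $\Ocal_F$-linear, preserves the pairing, and is
congruent to $1$ modulo $N$. We have
$|u_x(Z')|_\infty=|u_{x\gamma}(Z)|_\infty$ for all $x\in F^{2n}/L$. A measure is
determined by its Fourier transform, so $\gamma$ carries $\mu_{Z'}$ to $\mu_Z$.
Comparing atoms gives $L\gamma=L$, and therefore $\gamma\in\Gamma(N)$. Now
\eqref{equivariance} shows that $\mu_{Z'}=\mu_{\gamma Z}$, so $Z'=\gamma Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quotient}]
We first treat rational functions on $X_N$. The elements of $R_N$ are rational
by (B) and holomorphic on $X_N'$, hence regular there. By
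Lemma \ref{separation}, the equations $h(Z)=h(Z')$ with $h\in R_N$ define the
diagonal of $X_N'\times X_N'$ as a set. The Zariski topology is Noetherian, so
finitely many $h_1,\dots,h_r$ suffice. The morphism
$(h_1,\dots,h_r)\colon X_N'\to\CC^r$ is then injective, and hence birational
onto the closure of its image. Consequently
\begin{equation}\label{function field}
\CC(X_N)=\CC(h_1,\dots,h_r)\subset\Kcal.
\end{equation}

Next fix $Z_0\in\gH'$. We claim that the vectors $p_{(0,b)}(Z_0)$, $b\in F^n$,
span $\CC^{nd}$. If a row vector $c$ annihilates them, then
\[
\sum_{\xi\in\Ocal_F^n}(c\,\tp\xi)\,\bfe(\tfrac12Z_0[\xi])\,\bfe(\xi\tp b)=0
\]
for all $b\in F^n$, and by continuity for all $b\in\RR^{nd}$. So $c\,\tp\xi=0$
for all $\xi$, and $c=0$. For each $v$ we can therefore choose $n$ of the $p_x$
whose $v$-components form an $n\times n$ matrix $P_v$ with
$\det P_v(Z_0)\ne0$. Put $P=(P_v)_v\in\prod_v\GL_n(\Kcal)$.

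Let $f$ be a modular form of type $\rho$. Take $m$ such that the chosen $x$ lie
in $m^{-1}L$, and take a level $N$ for $f$ such that $\Gamma(N)$ acts trivially
on $I_m$. By \eqref{equivariance}, $P(\gamma Z)=J(\gamma,Z)P(Z)$ for
$\gamma\in\Gamma(N)$. Hence the coordinates of $\rho(P)^{-1}f$ are meromorphic
functions on $X_N$. They lie in $\Kcal$ by (B) and \eqref{function field}. The
entries of $\rho(P)$ also lie in $\Kcal$, and the theorem follows.
\end{proof}

\begin{rem}
The use of theta functions to control Fourier coefficients goes back to Igusa
and Shimura; see \cite{Shimura75,ShimuraTheta}. Trivializing the automorphy
factor by a matrix of theta gradients is Shimura's device
\cite{Shimura77,ShimuraTheta}. Lemma \ref{separation} is a weak form of Igusa's
embedding theorem \cite[Chapter V]{Igusa}, and the idea of encoding the theta
constants of all levels by a measure is found in Mumford \cite{Mumford}.
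\end{rem}

\subsection{Proof of Theorem \ref{Hilbert}}\label{sec Hilbert}

Let $n=1$. Put $k_0=\max_vk_v$, and $\xi^{\bfk/2}=\prod_v\xi_v^{k_v/2}$ for
totally positive $\xi\in F$, written $\xi\gg0$. We recall the setting of
\cite[\S2]{Shimura}. Let $\gc_1,\dots,\gc_h$ represent the narrow ideal classes.
An element $f\in M_\bfk(\gn,\chi)$ is a tuple of modular forms of weight $\bfk$,
\[
f_i=a_i+\sum_{0\ll\xi\in\gc_i}c(\xi\gc_i^{-1},f)\,\xi^{\bfk/2}q^\xi
\qquad(1\le i\le h),
\]
where $a_i\in\CC$ and $c(\gm,f)$ depends only on the ideal $\gm$. One sets
$c(\gm,f)=0$ for non-integral $\gm$. The action of the center decomposes
$M_\bfk(\gn,\chi)$ into Hecke-stable subspaces indexed by Hecke characters
$\psi$ of finite order, and it suffices to treat one of them. On that subspace,
\cite[(2.23)]{Shimura} says that, for integral $\gm$,
\begin{equation}\label{Hecke formula}
c(\gm,T'(\gp)f)=\nr(\gp)^{k_0/2}c(\gm\gp,f)
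+\psi(\gp)\nr(\gp)^{k_0/2-1}c(\gm\gp^{-1},f).
\end{equation}
Here $\nr$ is the absolute norm. (Shimura writes this formula in terms of
$C(\gm,f)=\nr(\gm)^{k_0/2}c(\gm,f)$.)

\begin{proof}[Proof of Theorem \ref{Hilbert}]
For a non-zero fractional ideal $\ga$, put
\[
f_\ga=\sum_{0\ll\xi\in\ga}c(\xi\ga^{-1},f)\,\xi^{\bfk/2}q^\xi,\quad
|\ga|_v=\max_{x\in\ga}|x_v|,\quad w(\ga)=\prod_v|\ga|_v^{k_v/2}.
\]
The function $|\ga|_v$ is multiplicative in $\ga$. We have
$\prod_v|\ga|_v=|\nr(\ga)|$, since a power of $\ga$ is principal.

We have $f_{\gc_i}=f_i-a_i$, and $f_{\eta\ga}(Z)=\eta^{\bfk/2}f_\ga(\eta Z)$ for
$\eta\gg0$. By Theorem \ref{quotient} and Lemma \ref{Gauss} (2), every $f_\ga$
lies in $\Kcal$, and $\|f_\ga\|/w(\ga)$ depends only on the narrow class of
$\ga$. Set
\[
\|f\|_*=\max_\ga\ \|f_\ga\|/w(\ga).
\]
This is a norm, because a constant modular form of positive weight is zero.

Formula \eqref{Hecke formula} reads
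\[
(T'(\gp)f)_\ga=\nr(\gp)^{k_0/2}\phi+\psi(\gp)\nr(\gp)^{k_0/2-1}f_{\ga\gp},
\]
where $\phi$ consists of the terms of $f_{\ga\gp^{-1}}$ with $\xi\in\ga$. Thus
$\phi$ is the average of the translates of $f_{\ga\gp^{-1}}$ by
$\Lambda/\gp\Lambda$, where $\Lambda=\ga^{-1}\Dcal^{-1}$.
Lemma \ref{Gauss} (3) gives $\|\phi\|\le w(\ga\gp^{-1})\|f\|_*$, while
$\|f_{\ga\gp}\|\le w(\ga\gp)\|f\|_*$. Dividing by $w(\ga)$, we obtain
\[
\|T'(\gp)f\|_*\le
\max\Big(\prod_v|\gp|_v^{(k_0-k_v)/2},\ \prod_v|\gp|_v^{(k_0+k_v-2)/2}\Big)
\|f\|_*.
\]
All the exponents are non-negative and $|\gp|_v\le1$. So $T'(\gp)$ is a
contraction, and Lemma \ref{criterion} applies.
\end{proof}

\subsection{Proof of Theorem \ref{Siegel}}\label{sec Siegel}

Let $F=\QQ$ and let $N\ge1$ be arbitrary. The elements
$\alpha\in\GSp_{2n}(\QQ)$ with $\nu(\alpha)>0$ act on the right by
\[
(f|\alpha)(Z)=\rho\big(\nu(\alpha)J(\alpha,Z)^{-1}\big)f(\alpha Z).
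\]
For such an element $g$, the Hecke operator on $M_\rho(\Gamma(N))$, normalized
as in \cite[\S2.3]{SS}, is
\[
T_gf=\nu(g)^{-n(n+1)/2}\sum_{\alpha\in\Gamma(N)\backslash\Gamma(N)g\Gamma(N)}
f|\alpha.
\]
The operators $T(p)$ and $T_{j,n-j}(p^2)$ correspond to
\[
g=\diag(1_n,p1_n)\quad\text{and}\quad
g=\gamma_j\diag(p1_j,1_{n-j},p1_j,p^21_{n-j}),
\]
where $\gamma_j\in\Sp_{2n}(\ZZ)$ is congruent to
$\diag(p^{-1}1_j,1_{n-j},p1_j,1_{n-j})$ modulo $N$. We use only that these
matrices are integral, with similitudes $p$ and $p^2$.

The representation $\rho\otimes\det^{-k_n}$ is polynomial. So we may realize
$W_\rho$ inside some $(\CC^n)^{\otimes r}$, with
$\rho(A)=\det(A)^{k_n}A^{\otimes r}$ \cite[\S15.5]{FH}. For
$\phi\in W_\rho\otimes\Kcal$, let $\|\phi\|$ be the largest Gauss norm of its
coordinates in the standard basis of $(\CC^n)^{\otimes r}$. Then
\begin{equation}\label{rho bound}
\|\rho(A)\phi\|\le|\det A|^{k_n}\|\phi\|
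\qquad(A\in\mathrm M_n(\ZZ),\ \det A\ne0).
\end{equation}
By Theorem \ref{quotient}, we can define a norm on $M_\rho(\Gamma(N))$ by
\[
\|f\|_*=\max_{\gamma\in\Gamma(N)\backslash\Sp_{2n}(\ZZ)}\big\|f|\gamma\big\|.
\]

\begin{prop}\label{double coset}
Let $p$ be a prime and let $g\in\GSp_{2n}(\QQ)$ be an integral matrix with
$\nu(g)=p^m$. Then $\|T_gf\|_*\le|p|^{E}\|f\|_*$, where $E$ is the minimum of
\[
E(a)=k_n\sum_{i=1}^na_i-\sum_{1\le i\le j\le n}\min(m,a_i+a_j)
\]
over $a\in\{0,1,\dots,m\}^n$.
\end{prop}

\begin{proof}
Let $\gamma\in\Sp_{2n}(\ZZ)$. Then $p^{mn(n+1)/2}(T_gf)|\gamma$ is the sum of
$f|\alpha$ over the cosets $\Gamma(N)\alpha\subset\Gamma(N)g\Gamma(N)\gamma$.
As $\Gamma(N)$ is normal in $\Sp_{2n}(\ZZ)$, the lattice $\Lambda=N\Sym_n(\ZZ)$
permutes these cosets by right multiplication with $\smat1S01$. We estimate the
sum over one orbit.

The group $\Sp_{2n}(\ZZ)$ is transitive on the Lagrangian subspaces of
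$\QQ^{2n}$. So we can write $\alpha=\gamma'\beta$ with
$\gamma'\in\Sp_{2n}(\ZZ)$ and $\beta=\smat AB0D$ integral. Since
$\tp AD=p^m1_n$, the elementary divisors of $A$ are $p^{a_1},\dots,p^{a_n}$ with
$0\le a_i\le m$. Also $(f|\alpha)(Z)=\rho(\tp A)(f|\gamma')(\beta Z)$, so
\eqref{rho bound} and Lemma \ref{Gauss} (2) give
\[
\big\|f|\alpha\big\|\le|p|^{k_n\sum_ia_i}\|f\|_*.
\]

Conjugation by $\beta$ turns translation by $S$ into translation by
$p^{-m}AS\tp A$. Hence the stabilizer of $\Gamma(N)\alpha$ is
$\Lambda'=\{S\in\Lambda\mid AS\tp A\in p^m\Lambda\}$. Its index does not change
when $A$ is multiplied on either side by an element of $\GL_n(\ZZ)$. Taking $A$
diagonal, we find
\[
[\Lambda:\Lambda']=\prod_{i\le j}p^{\,m-\min(m,a_i+a_j)}.
\]
The sum over the orbit is $\sum_{S\in\Lambda/\Lambda'}(f|\alpha)(Z+S)$. By
Lemma \ref{Gauss} (3), its norm is at most
\[
\big|[\Lambda:\Lambda']\big|\cdot\big\|f|\alpha\big\|
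\le|p|^{mn(n+1)/2+E(a)}\|f\|_*.
\]
The ultrametric inequality and $|p|\le1$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Siegel}]
Let $m\in\{1,2\}$. Let $s$ be the number of non-zero $a_i$ and
$\sigma=\sum_ia_i$, so that $s\le\sigma\le ms$. The term $\min(m,a_i+a_j)$
equals $m$ if $a_i$ and $a_j$ are both non-zero, and $a_i+a_j$ otherwise. Hence
\[
E(a)=k_n\sigma-m\frac{s(s+1)}2-(n-s)\sigma=(s-t)\sigma-m\frac{s(s+1)}2.
\]
This is affine in $\sigma$, so it suffices to look at the endpoints. At
$\sigma=ms$ its value is
\[
-m\sum_{i=0}^{s-1}(t-i)\ge-m\,\frac{t_+(t_++1)}2.
\]
For $m=1$ this gives $E\ge-t_+(t_++1)/2$. For $m=2$ the value at the other
endpoint $\sigma=s$ is $-s(t+1)$. As $s\le n$ and $t\le n$, both values are at
least $-n(t+1)_+$.

By Proposition \ref{double coset}, the operators \eqref{generators} are
contractions of $M_\rho(\Gamma(N))$, and hence of its subspace
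$M_\rho(\Gamma(N),\chi)$. Lemma \ref{criterion} gives the theorem.
\end{proof}

\begin{rem}
If $D=\diag(1_{n-a-b},p1_a,p^21_b)$ and $m=2$, then
$[\Lambda:\Lambda']=p^{b(a+b+1)}$. This is the power of $p$ that Mizumoto
\cite{Mizumoto} extracts from the exponential sums used in \cite[\S2.3]{SS}.
Here it appears as the length of an orbit.
\end{rem}

\begin{rem}
The argument of \cite{SS} also gives a Hecke-stable lattice, and with it the
finiteness of the degrees of Hecke fields of Siegel eigenforms. The argument
above proves Theorems \ref{Hilbert} and \ref{Siegel} without these further
statements, and we do not reprove them.
\end{rem}

\end{document}
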